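\documentclass[letterpaper]{article}
\usepackage{times}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\models}{\vDash}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\SE}{\mathcal{SE}}
\newcommand{\AS}{\mathit{AS}}
\newcommand{\mods}{\mathit{mods}}
\newcommand{\eneg}{\mathbf{not}\,}

\title{Strong Equivalence for Epistemic Logic Programs\\ Made Easier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Epistemic Logic Programs (ELPs) add to Answer Set Programming (ASP) an operator
that inspects a whole collection of answer sets. Faber, Morak, and Woltran
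showed that, under the semantics of Shen and Eiter, four notions of strong
equivalence for ELPs coincide and are captured by the so-called SE-function. We
give a short, self-contained proof of this theorem. It rests on one observation:
a candidate world view can lose the maximality test only to a candidate that
contains at least two new answer sets. This lets one construction replace the
case analysis of the original proof. It also follows that ELPs that are not
strongly equivalent are separated by a normal program of quadratic size, and the
coNP-completeness of the problem takes a few lines.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Epistemic Logic Programs (ELPs) go back to \citet{Gelfond91}. They enrich Answer
Set Programming (ASP) with rules that can refer to several answer sets at once.
Of the many semantics surveyed by \citet{FFG22}, we work with that of
\citet{ShenEiter16}, in which $\eneg a$ says that $a$ fails in at least one
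answer set. A program is evaluated in two stages. A fixpoint condition singles
out collections of answer sets called \emph{candidate world views}, and those
candidates that make a maximal set of epistemic negations true are the
\emph{world views}.

The same piece of knowledge can often be written in several ways. For instance,
if $p'$ stands for the falsity of $p$, the Closed World Assumption (CWA) has
been expressed by each of the rules
\begin{align}
  p' &\gets \neg\eneg\neg p, \label{eq:g}\\
  p' &\gets \eneg p, \label{eq:s}
\end{align}
due to \citet{Gelfond91} and \citet{ShenEiter16}, respectively. To ask whether
one may be exchanged for the other inside every program is to ask whether they
are \emph{strongly equivalent}. For ASP, this relation was characterized by
\citet{LPV01} through the logic of here-and-there, and by \citet{Turner03}
through SE-models. Epistemic versions of here-and-there do the same for other
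semantics of ELPs \citep{WangZhang05,FHS15}.

For the Shen--Eiter semantics, the question was settled by \citet{FMW19a}. One
may compare either world views or candidates, and the added program, or
\emph{context}, may be either an ELP or a plain program. Their main theorem
states that all four resulting notions amount to equality of
\emph{SE-functions}. \citet{Morak19} later adapted this result to three-valued
world views.

The hard part of the theorem is to turn a difference between SE-functions into a
difference between world views. The proof of \citet{FMW19a}, the only one we
know, builds a context in stages, with a fresh atom for every interpretation,
and completes it in one of three ways. It must then show that the separating
candidate is maximal. For this it refers to an earlier argument, which uses that
the context has eliminated every interpretation outside the candidate. However,
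the context may have to leave one such interpretation in place, so this step
needs a further argument.

In this paper, we show that one additional interpretation can never destroy
maximality, and we build the whole proof around this fact. The ingredients of
our context are not new: selector atoms tied to interpretations by constraints
come from \citet{FMW19a}, and the rules that test a single SE-model come from
\citet{LPV01} and \citet{Turner03}. The easy direction of the theorem also
follows these works. What is new is Lemma~\ref{lem:two}, which we have not seen
elsewhere, and the resulting uniform argument. None of the cited results is
assumed in our proof.

\paragraph{Contributions.} This paper offers the following.
\begin{itemize}
  \item We show that a candidate world view with a larger guess than another
    contains at least two answer sets that the other lacks.
  \item We derive the full characterization of \citet{FMW19a} from this fact and
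    one explicit context, whose answer sets are computed once for all programs.
  \item We obtain separating contexts that are normal and of quadratic size,
    where the original ones are disjunctive and exponential, and we give a short
    proof of coNP-completeness.
\end{itemize}

\section{Preliminaries}\label{sec:preliminaries}

\paragraph{Answer Set Programming (ASP).} All sets of atoms and of rules are
finite. A \emph{literal} is an atom $a$ or its default negation $\neg a$. A
\emph{(plain) logic program} $P$ over a set $\calA$ of atoms is a set of rules
\begin{equation}\label{eq:rule}
  a_1\vee\dots\vee a_k \gets b_1,\dots,b_m,\neg\ell_1,\dots,\neg\ell_n,
\end{equation}
where $k,m,n\geq 0$, the $a_i$ and $b_i$ are atoms of $\calA$, and the $\ell_i$
are literals over $\calA$. An empty head is written $\bot$. We call $P$
\emph{normal} if it uses neither disjunction nor double negation. An
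\emph{interpretation} is a subset of $\calA$. Satisfaction is classical, with
rules read as implications, and $\mods(P)$ is the set of models of $P$.

To form the \emph{GL-reduct} $P^Y$, delete each rule with a body element
$\neg\ell$ that is false in $Y$, and drop the elements $\neg\ell$ from the
remaining rules. A model $Y$ of $P$ is an \emph{answer set} if no proper subset
of $Y$ satisfies $P^Y$ \citep{GL91,LTT99}. We write $\AS(P)$ for the set of
answer sets. Since $Y\models P$ iff $Y\models P^Y$, whether $Y\in\AS(P)$ depends
only on $P^Y$.

\paragraph{SE-Models.} The set $\SE(P)$ of \emph{SE-models} \citep{Turner03}
consists of the pairs $(X,Y)$ with $X\subseteq Y\subseteq\calA$, $Y\models P$,
and $X\models P^Y$. It determines both the models and the answer sets of $P$: we
have $Y\models P$ iff $(Y,Y)\in\SE(P)$, and such a $Y$ is an answer set iff no
other SE-model has second component $Y$.

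\paragraph{Epistemic Logic Programs.} An \emph{epistemic literal} has the form
$\eneg\ell$ for a literal $\ell$. An \emph{ELP} $\Pi=(\calA,\calE,\calR)$
consists of a set $\calA$ of atoms, a set $\calE$ of epistemic literals over
$\calA$, and a set $\calR$ of rules of the form~\eqref{eq:rule} whose bodies may
also contain elements $\xi$ and $\neg\xi$ with $\xi\in\calE$. Unions of ELPs are
taken componentwise, and a plain program is an ELP with
$\calE=\emptyset$.\footnote{\citet{FMW19a} list $\neg\neg a$ only in the syntax
of plain programs. We allow it in ELPs too. Our separating contexts are normal,
so the proof covers either convention.}

A \emph{guess} is a set $\Phi\subseteq\calE$. The \emph{epistemic reduct}
$\Pi^\Phi$ is the plain program obtained by replacing $\eneg\ell$ with $\top$ if
$\eneg\ell\in\Phi$, and with $\neg\ell$ otherwise. Here $\top$ is dropped from
bodies, rules containing $\neg\top$ are deleted, and $\neg\neg\neg a$ is read as
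$\neg a$. The \emph{guess of} a set $\calM$ of interpretations is
\[
  \gamma(\calM)=\{\eneg\ell\in\calE \mid I\not\models\ell
  \text{ for some } I\in\calM\}.
\]
Note that $\gamma$ is monotone. In the terminology of \citet{FMW19a}, $\calM$ is
\emph{$\Phi$-compatible} exactly if $\calM\neq\emptyset$ and
$\gamma(\calM)=\Phi$. The semantics can therefore be stated as follows; compare
\citet{KLS16}.

\begin{definition}
  A non-empty set $\calM$ of interpretations is a \emph{candidate world view
  (CWV)} of $\Pi$ if $\calM=\AS(\Pi^{\gamma(\calM)})$. It is a \emph{world view
  (WV)} if, in addition, no CWV $\calM'$ of $\Pi$ has
  $\gamma(\calM')\supsetneq\gamma(\calM)$.
\end{definition}

As in \citet{FMW19a}, two ELPs that are being compared are given the same
$\calA$ and $\calE$, while contexts may bring new atoms and new epistemic
literals. Section~\ref{sec:domain} explains the role of this convention.

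\section{Strong Equivalence for ELPs}\label{sec:strongequivalence}

We first recall the notions that occur in the theorem. Both definitions are due
to \citet{FMW19a}.

\begin{definition}
  ELPs $\Pi_1$ and $\Pi_2$ are \emph{strongly ELP-CWV-equivalent} (resp.\
  \emph{strongly ELP-WV-equivalent}) if $\Pi_1\cup\Pi$ and $\Pi_2\cup\Pi$ have
  the same CWVs (resp.\ WVs) for every ELP $\Pi$. Letting $\Pi$ range over plain
  programs only gives \emph{strong ASP-CWV-equivalence} (resp.\ \emph{strong
  ASP-WV-equivalence}).
\end{definition}

\begin{definition}
  A guess $\Phi$ is \emph{realizable} in $\Pi$ if $\gamma(\calC)=\Phi$ for some
  non-empty $\calC\subseteq\mods(\Pi^\Phi)$, which we call a \emph{witness}. The
  \emph{SE-function} of $\Pi$ is given by $\SE_\Pi(\Phi)=\SE(\Pi^\Phi)$ if
  $\Phi$ is realizable in $\Pi$, and $\SE_\Pi(\Phi)=\emptyset$ otherwise.
\end{definition}

The set $\SE_\Pi(\Phi)$ is non-empty exactly when $\Phi$ is realizable in $\Pi$,
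and realizability is determined by $\SE(\Pi^\Phi)$. Hence
$\SE_{\Pi_1}=\SE_{\Pi_2}$ holds iff
\begin{equation}\label{eq:cond}
  \SE(\Pi_1^\Phi)=\SE(\Pi_2^\Phi)
  \text{ for every $\Phi$ realizable in $\Pi_1$ or in $\Pi_2$.}
\end{equation}

Our proof uses two lemmas. The first contains everything we need to know about
maximality.

\begin{lemma}\label{lem:two}
  If $\calC$ and $\calM$ are CWVs of an ELP $\Pi$ and
  $\gamma(\calM)\supsetneq\gamma(\calC)$, then $|\calM\setminus\calC|\geq 2$.
\end{lemma}

\begin{proof}
  Let $\Phi=\gamma(\calC)$ and $\Psi=\gamma(\calM)$. By monotonicity,
  $\calM\not\subseteq\calC$. Suppose that $\calM\setminus\calC=\{Y\}$. For
  $\eneg\ell\in\Psi\setminus\Phi$, the literal $\ell$ is false in some member of
  $\calM$ and in no member of $\calC$, so it is false in $Y$. These epistemic
  literals are the only ones on which $\Pi^\Psi$ and $\Pi^\Phi$ differ: they
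  become $\top$ in the former and $\neg\ell$ in the latter. Both replacements
  are true in $Y$, and only this truth value affects the GL-reduct w.r.t.\ $Y$.
  Thus $(\Pi^\Psi)^Y=(\Pi^\Phi)^Y$. From $Y\in\calM=\AS(\Pi^\Psi)$ we get
  $Y\in\AS(\Pi^\Phi)=\calC$, a contradiction.
\end{proof}

The second lemma concerns plain programs only. Given a set $\calC$ of
interpretations and $X\subseteq Y\subseteq\calA$, let $\calD=\calC\cup\{Y\}$.
Put $X_Y=X$, and $X_Z=Z$ for all other $Z\in\calD$. For each $Z\in\calD$, take a
fresh atom $s_Z$, called a \emph{selector}, and write $\hat Z=Z\cup\{s_Z\}$. The
normal program $Q(\calC,X,Y)$ has the following rules for each $Z\in\calD$, the
first being a single rule:
\begin{align}
  s_Z &\gets \{\neg s_{Z'}\mid Z'\in\calD\setminus\{Z\}\}, \label{q:select}\\
  \bot &\gets s_Z,\neg a && (a\in Z), \label{q:in}\\
  \bot &\gets s_Z,a && (a\in\calA\setminus Z), \label{q:out}\\
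  a &\gets s_Z && (a\in X_Z), \label{q:fact}\\
  a &\gets s_Z,b && (a,b\in Z\setminus X_Z). \label{q:loop}
\end{align}

\begin{lemma}\label{lem:context}
  Let $Q=Q(\calC,X,Y)$, and let $P$ be a plain program over $\calA$. The answer
  sets of $P\cup Q$ are the sets $\hat Z$ with $Z\in\calC\cup\{Y\}$ and
  $Z\models P$, except that $\hat Y$ is omitted if $X\neq Y$ and $X\models P^Y$.
\end{lemma}

\begin{proof}
  A model $M$ of $Q$ contains some selector $s_Z$ by \eqref{q:select}. Then
  \eqref{q:in} and \eqref{q:out} force $M\cap\calA=Z$, so the selector is unique
  and $M=\hat Z$. Conversely, each $\hat Z$ satisfies $Q$. Hence the models of
  $P\cup Q$ are the $\hat Z$ with $Z\in\calD$ and $Z\models P$.

  Fix such a $Z$. In $Q^{\hat Z}$, the rules \eqref{q:select} leave only the
  fact $s_Z$, and all other rules are satisfied by every subset of $\hat Z$,
  apart from \eqref{q:fact} and \eqref{q:loop} for this $Z$. So a subset of
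  $\hat Z$ satisfies $Q^{\hat Z}$ iff it contains $s_Z$, all of $X_Z$, and
  either all or none of $Z\setminus X_Z$. The only such subsets are $\hat Z$ and
  $X_Z\cup\{s_Z\}$. As no selector occurs in $P$, the model $\hat Z$ fails to be
  an answer set iff $X_Z\neq Z$ and $X_Z\models P^Z$.
\end{proof}

We can now prove the characterization, which is Theorem~15 in the extended
version of \citet{FMW19a}.

\begin{theorem}\label{thm:main}
  For ELPs $\Pi_1=(\calA,\calE,\calR_1)$ and $\Pi_2=(\calA,\calE,\calR_2)$, the
  following are equivalent:
  \begin{enumerate}
    \item[(i)] $\Pi_1$ and $\Pi_2$ are strongly ELP-CWV-equivalent;
    \item[(ii)] $\Pi_1$ and $\Pi_2$ are strongly ASP-CWV-equivalent;
    \item[(iii)] $\Pi_1$ and $\Pi_2$ are strongly ELP-WV-equivalent;
    \item[(iv)] $\Pi_1$ and $\Pi_2$ are strongly ASP-WV-equivalent;
    \item[(v)] $\SE_{\Pi_1}=\SE_{\Pi_2}$.
  \end{enumerate}
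\end{theorem}

\begin{proof}
  \textbf{(i) $\Rightarrow$ (ii) $\Rightarrow$ (iv) and (i) $\Rightarrow$ (iii)
  $\Rightarrow$ (iv).} Plain programs are ELPs, and two ELPs with the same
  epistemic literals and the same CWVs have the same WVs.

  \smallskip\noindent\textbf{(v) $\Rightarrow$ (i).} Let $\calM$ be a CWV of
  $\Pi_1\cup\Pi$ with guess $\Psi$, and let $\Phi=\Psi\cap\calE$. Then
  $(\Pi_i\cup\Pi)^\Psi=\Pi_i^\Phi\cup R$ for a plain program $R$ that does not
  depend on $i$. The set $\{M\cap\calA\mid M\in\calM\}$ is a witness for $\Phi$
  in $\Pi_1$, so $\SE(\Pi_1^\Phi)=\SE(\Pi_2^\Phi)$ by \eqref{eq:cond}. Over the
  atoms of the union, $(X,Y)$ is an SE-model of $\Pi_i^\Phi\cup R$ iff it is one
  of $R$ and $(X\cap\calA,Y\cap\calA)\in\SE(\Pi_i^\Phi)$. The two reducts thus
  have the same SE-models, and hence the same answer sets. So $\calM$ is a CWV
  of $\Pi_2\cup\Pi$. The converse is symmetric.

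  \smallskip\noindent\textbf{(iv) $\Rightarrow$ (v).} We verify \eqref{eq:cond}.
  By symmetry, let $\Phi$ be realizable in $\Pi_1$, with witness $\calC$. Put
  $P_i=\Pi_i^\Phi$ and $\hat\calC=\{\hat Z\mid Z\in\calC\}$, and note that
  $\gamma(\hat\calC)=\Phi$.

  Take any $X\subseteq Y\subseteq\calA$ and let $Q=Q(\calC,X,Y)$. By
  Lemma~\ref{lem:context}, applied to all epistemic reducts of $\Pi_i$, every
  CWV of $\Pi_i\cup Q$ is contained in $\hat\calC\cup\{\hat Y\}$. By
  Lemma~\ref{lem:two}, $\hat\calC$ is therefore a WV of $\Pi_i\cup Q$ iff it is
  a CWV, that is, iff $\AS(P_i\cup Q)=\hat\calC$. So (iv) gives
  \begin{equation}\label{eq:key}
    \AS(P_1\cup Q)=\hat\calC \iff \AS(P_2\cup Q)=\hat\calC.
  \end{equation}

  Choose first $X=Y\in\calC$. By Lemma~\ref{lem:context}, \eqref{eq:key} then
  reads $\calC\subseteq\mods(P_1)$ iff $\calC\subseteq\mods(P_2)$. Hence both
  inclusions hold.

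  Now let $X\subseteq Y$ be arbitrary again. By these inclusions and
  Lemma~\ref{lem:context}, each set $\AS(P_i\cup Q)$ can differ from $\hat\calC$
  only in the element $\hat Y$. By \eqref{eq:key}, both differ or neither does,
  so
  \[
    \hat Y\in\AS(P_1\cup Q)\iff\hat Y\in\AS(P_2\cup Q).
  \]
  For $X=Y$, this says that $Y\models P_1$ iff $Y\models P_2$. For a common
  model $Y$ and $X\subsetneq Y$, it says that $X\models P_1^Y$ iff
  $X\models P_2^Y$. Thus $\SE(P_1)=\SE(P_2)$.
\end{proof}

From here on, \emph{strong equivalence} refers to any of these five conditions.

\section{Complexity of ELP Strong Equivalence}\label{sec:complexity}

As observed by \citet{FMW19a}, witnesses can be kept small. Given a witness for
$\Phi$, retain one arbitrary member and, for each $\eneg\ell\in\Phi$, one member
that falsifies $\ell$. The result is a witness with at most $|\calE|+1$ members.
In our proof, this also bounds the size of the context.

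\begin{corollary}
  If $\Pi_1$ and $\Pi_2$ are not strongly equivalent, then $\Pi_1\cup Q$ and
  $\Pi_2\cup Q$ have different WVs for some normal program $Q$ of size
  $O(|\calA|^2)$ with at most $|\calE|+2$ fresh atoms.
\end{corollary}

\begin{proof}
  The proof of (iv) $\Rightarrow$ (v) uses (iv) only for the contexts
  $Q(\calC,X,Y)$, and the witness $\calC$ may be chosen freely. With small
  witnesses, $|\calD|\leq|\calE|+2\leq 2|\calA|+2$. Rules
  \eqref{q:select}--\eqref{q:fact} have $O(|\calD|^2+|\calD|\cdot|\calA|)$
  occurrences of atoms. There are at most $|\calA|^2$ rules \eqref{q:loop},
  since they arise only for $Z=Y$.
\end{proof}

The complexity result of \citet{FMW19a} can be read off
condition~\eqref{eq:cond}.

\begin{theorem}
  Strong equivalence of ELPs is coNP-complete.
\end{theorem}

\begin{proof}
  A violation of \eqref{eq:cond} is certified by an index $i\in\{1,2\}$, a
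  non-empty set $\calC$ of at most $|\calE|+1$ interpretations, and a pair
  $(X,Y)$. With $\Phi=\gamma(\calC)$, we check in polynomial time that
  $\calC\subseteq\mods(\Pi_i^\Phi)$ and that $(X,Y)$ is an SE-model of exactly
  one of $\Pi_1^\Phi$ and $\Pi_2^\Phi$.\footnote{It matters that $\calC$ is
  checked against one program only. The procedure in the extended version of
  \citet{FMW19a} checks it against both, and so misses the difference between
  the empty program and $\{\bot\gets\}$.}

  For hardness, write the clauses of a CNF formula as rules with empty heads,
  and let $\calE=\emptyset$. The only guess is realizable in a program iff that
  program has a model. By \eqref{eq:cond}, these rules are strongly equivalent
  to $\{\bot\gets\}$ iff the formula is unsatisfiable.
\end{proof}

\section{Case Studies}\label{sec:casestudies}

Two examples illustrate the role of maximality. Neither is needed for the proof.

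\subsection{The Closed World Assumption}

Let $\Pi_G$ and $\Pi_S$ consist of rules \eqref{eq:g} and \eqref{eq:s},
respectively, with $\calA=\{p,p'\}$ and $\calE=\{\eneg p,\eneg\neg p\}$.
\citet{FMW19a} showed that they are not strongly equivalent. To see how our
context detects this, take $\calC=\{\{p'\}\}$, whose guess is
$\Phi=\{\eneg p\}$. The reducts are $\Pi_G^\Phi=\{p'\gets\neg p\}$ and
$\Pi_S^\Phi=\{p'\gets\}$. Both are satisfied by $\{p'\}$, but only the first is
satisfied by $Y=\{p\}$.

Let $Q=Q(\calC,Y,Y)$, and write $s$ and $t$ for the selectors of $\{p'\}$ and
$\{p\}$. By Lemma~\ref{lem:context}, $\hat\calC=\{\{p',s\}\}$ is a CWV of
$\Pi_S\cup Q$ and not of $\Pi_G\cup Q$. The context also admits the larger
collection $\{\{p',s\},\{p,t\}\}$, whose guess is $\calE\supsetneq\Phi$, and
this collection is in fact a WV of $\Pi_G\cup Q$. So the context alone does not
exclude larger guesses. It is Lemma~\ref{lem:two} that excludes them for
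$\Pi_S\cup Q$ and makes $\hat\calC$ a WV there.

\subsection{The Domain of Epistemic Literals}\label{sec:domain}

Let $\calE=\{\eneg\neg p,\eneg\neg q\}$ and consider the rules
\[
  p\gets\eneg\neg q,\neg q, \qquad
  q\gets\eneg\neg p,\neg p, \qquad
  r\gets\neg p,\neg q,
\]
the first two of which form a standard example \citep{ShenEiter16}. The reducts
for $\emptyset$, $\{\eneg\neg p\}$, $\{\eneg\neg q\}$, and $\calE$ have the
collections of answer sets $\{\{r\}\}$, $\{\{q\}\}$, $\{\{p\}\}$, and
$\{\{p\},\{q\}\}$, respectively. The CWVs are thus $\{\{r\}\}$, with guess
$\emptyset$, and $\{\{p\},\{q\}\}$, with guess $\calE$. Only the second is a WV,
and the bound in Lemma~\ref{lem:two} is attained.

Now add the unused epistemic literal $\eneg\neg r$ to the domain. The CWVs stay
the same, but their guesses become incomparable, so both are WVs. Hence,
contrary to a remark of \citet{FMW19a}, enlarging the domain can change the WVs.
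If the two ELPs in Theorem~\ref{thm:main} were evaluated over different domains,
(i) would imply neither (iii) nor (iv).

The rest of the theorem survives in that setting, with (v) read over the union
of the domains. CWVs do not depend on the domain, because epistemic reducts
consult only the epistemic literals that occur in rules. So (i), (ii), and (v)
remain equivalent. Moreover, (iii) $\Rightarrow$ (iv) $\Rightarrow$ (v) holds by
the same proof, since Lemma~\ref{lem:two} applies to each program over its own
domain.

\section{Conclusions}\label{sec:conclusions}

We have reduced the characterization of strong equivalence for ELPs to two
elementary facts. One additional answer set cannot defeat a candidate world
view, and one additional answer set suffices to test any SE-model. The resulting
proof treats all differences between SE-functions with the same construction,
and it yields small normal contexts.

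Our contexts rely on constraints to limit the possible answer sets. The argument
therefore does not directly extend to uniform equivalence \citep{FMW19b}, where
only facts may be added. It would be interesting to know for which classes of
contexts between facts and normal programs comparing WVs is the same as
comparing CWVs.

\end{document}
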